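\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Quotf}{\mathcal{Q}uot}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Nbb}{\mathbb N}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Qcal}{\mathcal Q}

\title{The invariant Quot scheme: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
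Jansou proved that the invariant Quot functor of an affine scheme with a reductive group action is represented by a quasi-projective scheme. We deduce this from generic freeness and a compactness argument, without multigraded Hilbert schemes.

He also computed this scheme for the free sheaf generated by a simple module on a cone of primitive vectors. It is a reduced point, apart from a family of double points attached to odd spin groups. We compute its functor of points directly. The main tool is an operator, built from the Casimir element, which satisfies the Leibniz rule. Applied to the invariant quadratic form, this rule gives the equation $t^2=0$ of the double point.
\end{abstract}

\section*{Introduction}

Grothendieck's Quot scheme classifies the quotients of a coherent sheaf on a projective scheme, with the Hilbert polynomial as discrete invariant. On an affine scheme with an action of a reductive group $G$, this invariant is replaced by the multiplicities of the simple $G$-modules in the space of sections.

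\medskip

The case of a torus was treated by Haiman and Sturmfels \cite{HS}, using monomial ideals and a finiteness theorem of Maclagan. By passing to the invariants of a maximal unipotent subgroup, Alexeev and Brion \cite{AB} deduced the existence of the \emph{invariant Hilbert scheme}, and Jansou \cite{J} that of the \emph{invariant Quot scheme} (Theorem \ref{existence} below). The survey \cite{Br} follows the same route. Another approach to the Hilbert functor, through Artin's criteria and formal GAGA, gives an algebraic space locally of finite presentation \cite{SS}.

\medskip

The larger part of \cite{J} determines a family of invariant Quot schemes $\Quot^G(\lambda,\mu)$, indexed by pairs of dominant weights. Each is either a reduced point or $\Spec\Cbb[t]/\langle t^2\rangle$, and the second case occurs only in type $B_n$ (Theorem \ref{quot} below). The proof there, the only one we know of, treats in turn the closed points, the tangent space, and the liftings to $\Cbb[t]/\langle t^3\rangle$. It uses a theorem of Kempf and Ramanathan on multicones, the Borel--Weil theorem, an inspection of the root systems, several character computations, and an explicit basis of primitive vectors of weight $\mu$ in $V(2\lambda)\otimes V(\mu)$.

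\medskip

We first prove the existence theorem, by embedding the functor in a finite product of ordinary Quot schemes of points. No monomial ideals or unipotent invariants are needed. The truncation to finitely many weights is as in \cite{HS}. The use of generic freeness and of a limit argument is modelled on the work of Artin and Zhang \cite{AZ} on graded modules.

\medskip

We then determine the points of $\Quot^G(\lambda,\mu)$ with values in an arbitrary ring. This part is independent of the first. A single operator $\partial$ shows that the relevant relations are generated in degree one, detects the type $B_n$, and gives the equation $t^2=0$. Beyond basic highest weight theory, the only result of representation theory that we quote is the classical multiplicity formula (\ref{prv}).

Two ideas are retained from \cite[\S2.2]{J}: tangent vectors are tested on the fibre at a primitive vector, and the exceptional one is obtained from a quotient of the module of relations. The use of the Casimir element to generate relations goes back to Kostant's equations for the cone of primitive vectors (see \cite[\S1.3]{GKR}). The identity (\ref{weitz}) is the counterpart, at the level of symbols, of Gauduchon's universal Weitzenb\"ock formula (see \cite[\S3]{SW}). No result of \cite{J} is used.

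\section{Construction of the invariant Quot scheme}

\subsection{Notation and definition}

Schemes, groups and unmarked tensor products are over $\Cbb$. Let $G$ be a connected reductive group with Lie algebra $\mathfrak g$. Fix a Borel subgroup and a maximal torus in it. We write $\Lambda$ for the weight lattice, $\Lambda^+$ for the set of dominant weights, $\Delta$ for the set of simple roots, and $e_\alpha$ for a root vector of weight $\alpha$. The simple module of highest weight $\nu$ is $V(\nu)$; we say that it has \emph{type} $\nu$.

For a rational $G$-module $E$, or a sheaf of such, put $E[\nu]=\Hom^G(V(\nu),E)$, so that
$$E=\bigoplus_{\nu\in\Lambda^+}E[\nu]\otimes V(\nu).$$

Let $X=\Spec A$ be an affine $G$-scheme of finite type, $\Mcal$ a $G$-linearized coherent sheaf on $X$ with module of sections $M$, and $h:\Lambda^+\to\Nbb$ a function. For a scheme $S$, let $\Quotf^G_h(X,\Mcal)(S)$ be the set of $G$-stable quasi-coherent $\Ocal_S\otimes A$-submodules $\Ncal\subseteq\Ocal_S\otimes M$ such that $((\Ocal_S\otimes M)/\Ncal)[\nu]$ is locally free of rank $h(\nu)$ over $\Ocal_S$ for every $\nu$.

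\begin{teo}[Jansou]\label{existence}
There is a quasi-projective scheme $\Quot^G_h(X,\Mcal)$ representing the functor $\Quotf^G_h(X,\Mcal)$.
\end{teo}

The proof occupies \S\ref{trunc} and \S\ref{end}. It uses the following standard facts.
\begin{enumerate}[(a)]
\item The algebra $A^G$ is finitely generated, and each $M[\nu]$ is a finite $A^G$-module \cite[\S3]{PV}.

\item \emph{Quot schemes of points} (\cite{Gr}; see also \cite{GLS}). Let $F$ be a finite module over a finitely generated algebra $C$. The functor of $\Ocal_S\otimes C$-module quotients of $\Ocal_S\otimes F$ that are locally free of rank $r$ over $\Ocal_S$ is represented by a quasi-projective scheme $\Quot_r(F)$.

\item \emph{Generic freeness} \cite[Theorem 14.4]{E}. A finite module over a finitely generated algebra over a noetherian domain $R$ becomes free over $R_f$ after inverting some nonzero $f\in R$.

\item \emph{Fitting ideals} \cite[\S20.2]{E}. They commute with base change. The zero set of $\Fitt_{r-1}\Fcal$ is the set where the fibre of the coherent sheaf $\Fcal$ has dimension at least $r$. The sheaf is locally free of rank $r$ if and only if $\Fitt_{r-1}\Fcal=0$ and all its fibres have dimension $r$. (Here $\Fitt_{-1}=0$.)

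\item A noetherian scheme is compact and Hausdorff in its \emph{constructible topology}. Its constructible subsets are closed in this topology, and morphisms are continuous \cite[\S1.9]{EGA}.
\end{enumerate}

\subsection{Truncation to finitely many weights}\label{trunc}

In this section, $D$ and $D'$ denote finite subsets of $\Lambda^+$ large enough for the corresponding isotypic components to generate the $A$-module $M$. Viewing each $M[\nu]$ as an $A^G$-module, form the quasi-projective scheme
$$P_D=\prod_{\nu\in D}\Quot_{h(\nu)}(M[\nu]).$$
It carries universal submodules $\Kcal_\nu\subseteq\Ocal_{P_D}\otimes M[\nu]$, for $\nu\in D$. Let $\Qcal_D$ be the quotient of $\Ocal_{P_D}\otimes M$ by the $\Ocal_{P_D}\otimes A$-submodule generated by the $\Kcal_\nu\otimes V(\nu)$. The formation of this quotient commutes with base change.

For a point $s\in P_D$, closed or not, let $\Qcal_D(s)$ be the fibre at $s$, and put
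$$h_s(\nu)=\dim_{\kappa(s)}\Qcal_D(s)[\nu]\qquad(\nu\in\Lambda^+).$$
By construction, $h_s\le h$ on $D$.

\begin{lem}\label{constructible}
Every $\Qcal_D[\nu]$ is a coherent $\Ocal_{P_D}$-module. The scheme $P_D$ is a finite union of locally closed subsets on each of which the function $h_s$ is independent of $s$.
\end{lem}

\begin{proof}
Let $Q$ be the module of sections of $\Qcal_D$ over an affine open subset $\Spec R$. The $R$-module $Q'=\bigoplus_{\nu\in D}Q[\nu]$ is finite, hence so is the image $C$ of $R\otimes A^G$ in $\End_R(Q')$. An element of $R\otimes A^G$ that kills $Q'$ kills a set of generators of $Q$, so it kills $Q$. By (a), every $Q[\nu]$ is therefore finite over $C$, and thus over $R$.

By (c), every integral closed subscheme of $P_D$ has a nonempty affine open subset over which $\Qcal_D$ is free. There all the $\Qcal_D[\nu]$ are direct summands of a free module, so they have constant rank. Noetherian induction gives the second assertion.
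\end{proof}

\begin{prop}\label{finite}
There is a set $D$ such that, for every $s\in P_D$, the equality $h_s|_D=h|_D$ implies $h_s=h$.
\end{prop}

\begin{proof}
By Lemma \ref{constructible}, the set
$$Z_D=\{s\in P_D\mid h_s|_D=h|_D,\ h_s\ne h\}$$
is constructible. For $D\subseteq D'$, we claim that the projection $P_{D'}\to P_D$ maps $Z_{D'}$ into $Z_D$. Let $s'\in Z_{D'}$ have image $s$. There is a surjection
$$\Qcal_D(s)\otimes_{\kappa(s)}\kappa(s')\longrightarrow\Qcal_{D'}(s')$$
whose kernel is generated by its isotypic components with types in $D'$. On $D$ we get $h\ge h_s\ge h_{s'}=h$. If $h_s$ were equal to $h$ everywhere, it would agree with $h_{s'}$ on $D'$. The kernel would then vanish, giving $h_{s'}=h$, which is false. So $s\in Z_D$.

Suppose that no $Z_D$ is empty. By (e), these sets form a directed inverse system of nonempty compact Hausdorff spaces, so there is a compatible family of points $s_D\in Z_D$. Let $k$ be the direct limit of the fields $\kappa(s_D)$. The kernels of the maps
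$$k\otimes M\longrightarrow k\otimes_{\kappa(s_D)}\Qcal_D(s_D)$$
increase with $D$. Since $k\otimes M$ is a noetherian $k\otimes A$-module, they are constant from some $D$ on. Then $h_{s_D}=h_{s_{D'}}$ agrees with $h$ on $D'$ for every $D'\supseteq D$. Hence $h_{s_D}=h$, a contradiction.
\end{proof}

\subsection{End of the construction}\label{end}

Take $D$ as in Proposition \ref{finite}. Let $Y$ be the closed subscheme of $P_D$ defined by the ideal
$$\sum_{\nu\in\Lambda^+}\Fitt_{h(\nu)-1}\Qcal_D[\nu].$$
We show that $Y$ represents the functor. Since $h_s\le h$ on $D$, the choice of $D$ gives
\begin{equation}\label{geq}
h_s\ge h\quad\Longrightarrow\quad h_s=h.
\end{equation}
By (d) and (\ref{geq}), each $\Qcal_D[\nu]|_Y$ is locally free of rank $h(\nu)$. So pulling back $\Qcal_D$ along a morphism $g:S\to Y$ gives an element $\Ncal$ of $\Quotf^G_h(X,\Mcal)(S)$. For $\nu\in D$, the submodule $\Ncal[\nu]$ contains $g^*\Kcal_\nu$, and both have locally free quotients of rank $h(\nu)$. They are therefore equal, and $\Ncal$ determines $g$.

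Conversely, let $\Ncal\in\Quotf^G_h(X,\Mcal)(S)$, with quotient $\Qcal$. The $\Ncal[\nu]$, for $\nu\in D$, define a morphism $g:S\to P_D$ and a surjection $g^*\Qcal_D\to\Qcal$. By (\ref{geq}), this surjection is bijective on every fibre. In each type $\nu$ it splits locally, because $\Qcal[\nu]$ is locally free. Its kernel in that type is thus a module of finite type with zero fibres, and so vanishes. Hence $g^*\Qcal_D=\Qcal$, and $g$ factors through $Y$ by (d). This proves Theorem \ref{existence}.

\section{Study of the schemes $\Quot^G(\lambda,\mu)$}

Let $\lambda$ and $\mu$ be dominant weights, and let $C_\lambda\subseteq V(\lambda)$ be the closure of the orbit of a primitive (that is, highest weight) vector. Put
$$\Quot^G(\lambda,\mu)=\Quot^G_h\bigl(C_\lambda,\Ocal_{C_\lambda}\otimes V(\mu)^*\bigr),$$
where $h$ equals $1$ on the weights $m\lambda^*+\mu^*$, $m\in\Nbb$, and $0$ on the others. Here $\nu^*$ is the highest weight of $V(\nu)^*$. If $\lambda=0$, the orbit is a point and this scheme is plainly a reduced point. We assume from now on that $\lambda\ne0$. Then $C_\lambda$ is a cone, with algebra $\bigoplus_m V(m\lambda)^*$.

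Say that $\lambda$ is \emph{of type $B_n$} ($n\ge1$) if $\lambda=\alpha_1+\dots+\alpha_n$, where $\alpha_1,\dots,\alpha_n$ are the simple roots of an irreducible component of type $B_n$ of the root system. We use Bourbaki's numbering, with $B_1=A_1$. This means that, up to a finite covering, $G=\operatorname{Spin}(2n+1)\times H$ with $H$ connected reductive, and $V(\lambda)=\Cbb^{2n+1}$.

\begin{teo}[Jansou]\label{quot}
If $\lambda$ is of type $B_n$ and $\langle\mu,\alpha_n^\vee\rangle\ge1$, then
$$\Quot^G(\lambda,\mu)\simeq\Spec\Cbb[t]/\langle t^2\rangle.$$
In all other cases, $\Quot^G(\lambda,\mu)$ is a reduced point.
\end{teo}

The involution $\nu\mapsto\nu^*$ fixes the simple roots of a component of type $B_n$, so it preserves the condition in the theorem. To avoid duals, we therefore work with $\Quot^G(\lambda^*,\mu^*)$, and set
$$V=V(\lambda),\qquad W=V(\mu),\qquad A=\Cbb[C_{\lambda^*}]=\bigoplus_{m\ge0}V(m\lambda),\qquad M=A\otimes W.$$
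The algebra $A$ is a graded domain generated by $A_1=V$, and $M_0=W$. Fix primitive vectors $x\in V$ and $w_\mu\in W$. Write
$$M_m=K_m\oplus N_m,$$
where $K_m\simeq V(m\lambda+\mu)$ is the $G$-module generated by $x^m\otimes w_\mu$, and $N_m$ is the sum of the other isotypic components. Thus $N_m$ is the largest $G$-submodule of $M_m$ in which the weight $m\lambda+\mu$ does not occur. It follows that $N=\bigoplus N_m$ is an $A$-submodule of $M$. As a $G$-module, $M/N$ is isomorphic to $K=\bigoplus K_m$.

Choose a nondegenerate invariant symmetric form on $\mathfrak g$ inducing a scalar product $(\ ,\ )$ on $\Lambda\otimes_{\mathbb Z}\mathbb R$. Every type $\nu$ occurring in $N_1$ satisfies $\nu<\lambda+\mu$, and hence $(\lambda,\nu)\le(\lambda,\lambda+\mu)$. Therefore
\begin{equation}\label{types}
\Hom^G(N_1,K_m)=0\qquad\text{for }m\ge1.
\end{equation}

\subsection{Points with values in a ring}

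Let $(y_i)$ and $(y^i)$ be dual bases of $\mathfrak g$. Define a $G$-equivariant linear map $\partial:M\to M$ by
$$\partial(a\otimes w)=\sum_i y_ia\otimes y^iw-m(\lambda,\mu)\,a\otimes w\qquad(a\in A_m,\ w\in W).$$
The $y_i$ and the degree operator are derivations of $A$, so
\begin{equation}\label{leibniz}
\partial(ab\otimes w)=a\,\partial(b\otimes w)+b\,\partial(a\otimes w).
\end{equation}

\begin{lem}\label{gen}
We have $\partial(M_m)=N_m$ for all $m$, and $N_m=A_{m-1}N_1$ for $m\ge1$.
\end{lem}

\begin{proof}
The Casimir element $\sum y_iy^i$ acts on $V(\nu)$ by $c(\nu)=(\nu,\nu+2\rho)$, where $2\rho$ is the sum of the positive roots. Put $\tau=m\lambda+\mu$. On the component of type $\nu$ of $M_m$, the operator $\partial$ is the scalar
$$\tfrac12\bigl(c(\nu)-c(m\lambda)-c(\mu)\bigr)-m(\lambda,\mu)=\tfrac12\bigl(c(\nu)-c(\tau)\bigr)=-\tfrac12(\tau-\nu,\tau+\nu+2\rho).$$
This is zero for $\nu=\tau$ and negative for $\nu<\tau$, which gives the first assertion. The second follows by applying (\ref{leibniz}) to products of $m$ elements of $V$.
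\end{proof}

Put
$$\Theta=\Hom^G_A(N,M/N).$$
By Lemma \ref{gen} and (\ref{types}), restriction to $N_1$ is an injection
\begin{equation}\label{inj}
\Theta\hookrightarrow\Hom^G(N_1,W).
\end{equation}
For a $\Cbb$-algebra $R$, a subscript $R$ will denote extension of scalars. An \emph{$R$-point} is a $G$-stable $A_R$-submodule $L\subseteq M_R$ such that $M_R/L\simeq\bigoplus_m F_m\otimes K_m$, with each $F_m$ an invertible $R$-module. For instance, $N_R$ is an $R$-point.

\begin{prop}\label{points}
Let $L$ be an $R$-point. Then $M_R=L\oplus K_R$, and there is a unique $\psi_L\in\Theta_R$ such that the $A_R$-module $L$ is generated by the elements
$$u-\psi_L(u),\qquad u\in N_1.$$
\end{prop}

\begin{proof}
The image of $W$ generates $M_R/L$, so it is nonzero in the fibre at every prime of $R$. Hence the map $W_R\to F_0\otimes W$ is given by a nowhere vanishing section of $F_0$, and is bijective. By (\ref{types}), there is then a unique $G$-map $\phi:N_1\to W_R$ with $u-\phi(u)\in L$ for all $u\in N_1$. Let $L'\subseteq L$ be the $A_R$-submodule generated by these elements.

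Lemma \ref{gen} gives $N_m\subseteq L'+(M_{m-1})_R$ for $m\geq1$, whence by induction
\begin{equation}\label{lower}
(N_m)_R\subseteq L'+\bigoplus_{i<m}(K_i)_R.
\end{equation}
So both maps $K_R\to M_R/L'\to M_R/L$ are surjective. In each type, their composite is given by a surjection $R\to F_m$, which must be bijective. Thus $L=L'$ and $M_R=L\oplus K_R$.

It remains to extend $\phi$ to $N$. By (\ref{lower}), the projection onto $K_R$ along $L$ sends $(N_m)_R$ into degrees less than $m$, while it fixes $(K_m)_R$. Hence $L\cap(M_m)_R\subseteq(N_m)_R$. Now if $\sum a_iu_i=0$ with $a_i\in A_m$ and $u_i\in N_1$, then $\sum a_i\phi(u_i)$ lies in $L\cap(M_m)_R$, so it lies in $N_R$. The formula
$$\psi_L\Bigl(\sum a_iu_i\Bigr)=\sum a_i\phi(u_i)\bmod N_R$$
therefore defines an equivariant $A$-linear map $N\to(M/N)_R$. As $N$ is finitely generated, this map is an element of $\Theta_R$. Its uniqueness follows from that of $\phi$.
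\end{proof}

In particular, if $\Theta=0$ then $N_R$ is the only $R$-point for every $R$, and the Quot scheme is a reduced point.

\subsection{The space $\Theta$}

In this paragraph we prove the following statement.

\begin{prop}\label{theta}
The space $\Theta$ is a line if $\lambda$ is of type $B_n$ and $\langle\mu,\alpha_n^\vee\rangle\ge1$. Otherwise it is zero.
\end{prop}

\subsubsection{A necessary condition}

\begin{lem}\label{necessary}
If $\Theta\ne0$, then $\lambda$ is a sum of simple roots, and $(\lambda,\alpha)=(\lambda,\lambda)$ for some $\alpha\in\Delta$.
\end{lem}

\begin{proof}
Let $p\in V^*$ be the lowest weight vector with $x(p)=1$. It lies in the dense orbit of $\Spec A$, and all weight vectors of $V$ of weight other than $\lambda$ vanish at $p$. Write $u\mapsto u(p)$ for the evaluation map $M\to W$. For $u\in M_1$, $\alpha\in\Delta$, and $w\in W$ of weight $\nu$, we have
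\begin{equation}\label{eval}
(e_{-\alpha}u)(p)=e_{-\alpha}\bigl(u(p)\bigr),\qquad \partial(x\otimes w)(p)=(\lambda,\nu-\mu)\,w.
\end{equation}
Indeed, $e_{-\alpha}V$ vanishes at $p$, and only the Cartan subalgebra contributes to $\sum_i(y_ix)(p)\,y^iw$.

The locus where $M/N$ is locally free is open, nonempty and $G$-stable, so it contains $p$. If $\mathfrak m$ is the maximal ideal of $p$, it follows that $N\cap\mathfrak mM=\mathfrak mN$.

For $u\in M$, let $\ell(u)$ be the coefficient of $w_\mu$ in the weight decomposition of $u(p)$. On $M_m$ this is the coefficient of $x^m\otimes w_\mu$, so $\ell$ vanishes on $N$ and on $e_{-\alpha}M$ for every $\alpha\in\Delta$. Let $\psi\in\Theta$ be nonzero, and put $\theta=\ell\circ\psi:N\to\Cbb$. Then $\theta$ vanishes on every $e_{-\alpha}N$. It also vanishes on $\mathfrak mN$, that is, on every $u\in N$ with $u(p)=0$.

By (\ref{inj}), there is $u\in N_1$ of weight $\mu$ with $\psi(u)=w_\mu$, so that $\theta(u)=1$. The vector $u(p)\in W$ has weight $\mu-\lambda\ne\mu$. We can thus write
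$$u(p)=\sum_{\alpha\in\Delta}e_{-\alpha}z_\alpha,\qquad z_\alpha\in W\text{ of weight }\mu-\lambda+\alpha.$$
Suppose that $(\lambda,\alpha-\lambda)\ne0$ whenever $z_\alpha\ne0$. By (\ref{eval}), each $z_\alpha$ is then the value at $p$ of some $u_\alpha\in N_1$, namely a multiple of $\partial(x\otimes z_\alpha)$. The element $u-\sum e_{-\alpha}u_\alpha$ of $N$ vanishes at $p$, and so $\theta(u)=0$, a contradiction.

Hence some $\alpha$ satisfies $(\lambda,\alpha)=(\lambda,\lambda)$ and $z_\alpha\ne0$. Since $\mu-\lambda+\alpha$ is then a weight of $W$, the weight $\lambda$ is a sum of simple roots.
\end{proof}

\begin{lem}\label{roots}
Let $\lambda\ne0$ be a dominant sum of simple roots, with $(\lambda,\alpha)=(\lambda,\lambda)$ for some $\alpha\in\Delta$. Then $\lambda$ is of type $B_n$, with $\alpha_1=\alpha$.
\end{lem}

\begin{proof}
We use induction on the number of simple roots. Rescale so that $(\lambda,\lambda)=1$, and write $\lambda=\sum_{\beta\in\Delta}k_\beta\beta$ with $k_\beta\in\Nbb$. Distinct simple roots have nonpositive scalar product, so $(\lambda,\beta)>0$ forces $k_\beta\ge1$. The equality $1=\sum k_\beta(\lambda,\beta)$ now shows that $k_\alpha=1$ and that $\lambda$ is orthogonal to $\Delta'=\Delta\setminus\{\alpha\}$. If $\lambda=\alpha$, it is of type $B_1$.

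Otherwise $\lambda'=\lambda-\alpha$ is a nonzero sum of elements of $\Delta'$, and $(\lambda',\lambda')=(\alpha,\alpha)-1>0$. As $\langle\lambda,\alpha^\vee\rangle=2/(\alpha,\alpha)$ is an integer, we get $(\alpha,\alpha)=2$ and $(\lambda',\lambda')=1$. For $\beta\in\Delta'$, the number
$$(\lambda',\beta)=-(\alpha,\beta)=-\langle\beta,\alpha^\vee\rangle$$
is a nonnegative integer. One of these integers equals $1$, because $\sum_{\beta\in\Delta'}k_\beta(\lambda',\beta)=1$. By induction, $\lambda'=\alpha_2+\dots+\alpha_n$ for a component of type $B_{n-1}$ of $\Delta'$. The displayed formula then gives $(\alpha,\alpha_2)=-1$, and $(\alpha,\beta)=0$ for all other $\beta\in\Delta'$. So $\alpha,\alpha_2,\dots,\alpha_n$ form a component of type $B_n$.
\end{proof}

\subsubsection{The case of type $B_n$}\label{Bn}

Recall the formula of Parthasarathy, Ranga Rao and Varadarajan \cite[Theorem 2.1]{PRV}: for dominant weights $\sigma,\nu,\tau$, the multiplicity of $V(\tau)$ in $V(\sigma)\otimes V(\nu)$ is
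\begin{equation}\label{prv}
\dim\bigl\{v\in V(\sigma)\text{ of weight }\tau-\nu\ \bigm|\ e_\alpha^{\langle\nu,\alpha^\vee\rangle+1}v=0\text{ for all }\alpha\in\Delta\bigr\}.
\end{equation}
In particular, it is zero unless $\tau-\nu$ is a weight of $V(\sigma)$.

By Lemmas \ref{necessary} and \ref{roots}, we may assume that $\lambda$ is of type $B_n$. The weights of $V=\Cbb^{2n+1}$ are $0,\pm\epsilon_1,\dots,\pm\epsilon_n$, each of multiplicity one, with the $\epsilon_i$ pairwise orthogonal and $\epsilon_1=\lambda$. The zero weight space is killed by $e_{\alpha_n}^2$ and by the $e_\alpha$ with $\alpha\in\Delta\setminus\{\alpha_n\}$, but not by $e_{\alpha_n}$. By (\ref{prv}), the module $W$ occurs once in $V\otimes W$ if $\langle\mu,\alpha_n^\vee\rangle\ge1$, and does not occur otherwise. In the second case, $\Theta=0$ by (\ref{inj}).

In the first case $\dim\Theta\le1$. Fix an equivariant embedding $j:W\to N_1$. The next lemma completes the proof of Proposition \ref{theta}.

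\begin{lem}\label{exists}
There is $\psi\in\Theta$ with $\psi\circ j=\mathrm{id}_W$.
\end{lem}

\begin{proof}
Write $N_1=j(W)\oplus E$ as $G$-modules, and extend $j$ to an $A$-linear map $M\to N$. By Lemma \ref{gen}, $N=j(M)+AE$. We wish to define
$$\psi\bigl(j(u)+e\bigr)=u\bmod N\qquad(u\in M,\ e\in AE).$$
For this it suffices that $j^{-1}(AE)\subseteq N$.

If this fails, the graded $G$-submodule $j^{-1}(AE)$ contains some $x^m\otimes w_\mu$. Then $A_mE$ contains $x^mj(w_\mu)$, which is nonzero because $M$ is torsion-free, and is primitive of weight $m\lambda+\mu$. So $V(m\lambda+\mu)$ occurs in $V(m\lambda)\otimes V(\mu+\eta)$ for some type $\mu+\eta$ of $E$, and $m\lambda-\eta$ is a weight of $V(m\lambda)$.

But $\eta$ is a weight of $V$ other than $0$ and $\lambda$. Thus $\eta\neq0$ and $(\lambda,\eta)\le0$, so that $m\lambda-\eta$ is strictly longer than $m\lambda$. No weight of $V(m\lambda)$ has this property.
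\end{proof}

\subsection{Determination of $\Quot^G(\lambda,\mu)$}

Propositions \ref{points} and \ref{theta} prove Theorem \ref{quot} unless $\lambda$ is of type $B_n$ and $\langle\mu,\alpha_n^\vee\rangle\ge1$. In that case, keep the maps $j$ and $\psi$ of \S\ref{Bn}. An $R$-point $L$ is determined by the element $t\in R$ such that $\psi_L=t\psi$, which we call its \emph{parameter}. If $\pi:M_R\to M_R/L$ is the quotient map, the parameter is characterized by
\begin{equation}\label{param}
\pi(u)=t\,\pi(\psi(u))\qquad(u\in N_1).
\end{equation}
In particular, it is compatible with base change.

\begin{prop}\label{square}
An element $t\in R$ is the parameter of an $R$-point if and only if $t^2=0$.
\end{prop}

\begin{proof}
Let $(x_i)$ be an orthonormal basis for the invariant quadratic form on $V$. The invariant $\sum x_i^2$ is zero in $A_2=V(2\lambda)$, so the Leibniz rule (\ref{leibniz}) gives
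\begin{equation}\label{weitz}
\sum_i x_i\,\partial(x_i\otimes w)=0\qquad(w\in W).
\end{equation}
The map $\psi\partial:V\otimes W\to W$ is nonzero, since $\partial(M_1)=N_1$. Hence $w\mapsto\sum_i x_i\otimes\psi\partial(x_i\otimes w)$ is a nonzero $G$-map $W\to V\otimes W$. As $W$ occurs once in $V\otimes W$, this map equals $cj$ with $c\in\Cbb^\times$.

Let $t$ be the parameter of an $R$-point. Apply $\pi$ to (\ref{weitz}) and use (\ref{param}) twice:
$$0=t\sum_i x_i\,\pi\bigl(\psi\partial(x_i\otimes w)\bigr)=ct\,\pi(j(w))=ct^2\,\pi(w).$$
By Proposition \ref{points}, $\pi$ is injective on $W_R$. Therefore $t^2=0$.

Conversely, suppose that $t^2=0$. Let $\widetilde\psi:N_R\to K_R$ be the lift of $\psi$ given by $K\simeq M/N$, and put
$$L=\{u-t\widetilde\psi(u)\mid u\in N_R\}.$$
This is a $G$-stable complement of $K_R$ in the $R$-module $M_R$, and it contains $tL=tN_R$. For $a\in A$ and $u\in N_R$, we have $\widetilde\psi(au)-a\widetilde\psi(u)\in N_R$, and so
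$$a\bigl(u-t\widetilde\psi(u)\bigr)\in au-t\widetilde\psi(au)+tN_R\subseteq L.$$
Thus $L$ is an $R$-point, and its parameter is $t$.
\end{proof}

The set of $R$-points is therefore identified, functorially in $R$, with $\{t\in R\mid t^2=0\}$. This is the functor of points of $\Spec\Cbb[t]/\langle t^2\rangle$, and Theorem \ref{quot} follows.

\begin{thebibliography}{GKR}

\bibitem[AB]{AB} V. Alexeev and M. Brion, \emph{Moduli of affine schemes with reductive group action}, J. Algebraic Geom. 14 (2005), 83--117.

\bibitem[AZ]{AZ} M. Artin and J. J. Zhang, \emph{Abstract Hilbert schemes}, Algebr. Represent. Theory 4 (2001), 305--394.

\bibitem[Br]{Br} M. Brion, \emph{Invariant Hilbert schemes}, in Handbook of Moduli, vol.~I, International Press, 2013; arXiv:1102.0198.

\bibitem[E]{E} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Math. 150, Springer, 1995.

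\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, premi\`ere partie}, Publ. Math. IH\'ES 20 (1964).

\bibitem[GKR]{GKR} A. L. Gorodentsev, A. S. Khoroshkin and A. N. Rudakov, \emph{On syzygies of highest weight orbits}, arXiv:math/0602316.

\bibitem[GLS]{GLS} T. S. Gustavsen, D. Laksov and R. M. Skjelnes, \emph{An elementary, explicit, proof of the existence of Quot schemes of points}, Pacific J. Math. 231 (2007), 401--415.

\bibitem[Gr]{Gr} A. Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki 1960/61, exp.~221, 249--276.

\bibitem[HS]{HS} M. Haiman and B. Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. 13 (2004), 725--769.

\bibitem[J]{J} S. Jansou, \emph{Le sch\'ema Quot invariant}, arXiv:math/0511046.

\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. 85 (1967), 383--429.

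\bibitem[PV]{PV} V. L. Popov and E. B. Vinberg, \emph{Invariant theory}, in Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem[SS]{SS} G. S\ae d\'en St\aa hl, \emph{Good Hilbert functors}, arXiv:1611.00976.

\bibitem[SW]{SW} U. Semmelmann and G. Weingart, \emph{The Weitzenb\"ock machine}, Compos. Math. 146 (2010), 507--540; arXiv:math/0702031.

\end{thebibliography}

\end{document}
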